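\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Alex}{Alex}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tel}{Tel}

\title{\bfseries\large A CABLING FORMULA FOR THE UPSILON INVARIANT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact min--max formula for $\Upsilon_{K_{p,q}}(t)$ in terms of the knot Floer complex of $K$, valid for every knot $K\subset S^3$, every cable, and every $t\in[0,2]$. We also extend Chen's cabling inequality from $[0,2/p]$ to all of $[0,2]$, with bounds that are optimal for each $p$, $q$ and $t$. As applications, we compute $\Upsilon$ for all $(2,2n+1)$-cables of $L$-space knots and thin knots, and we prove that $\Upsilon_{K_{p,1}}(t)=-2V_0(K)$ when $t\in(0,2)$ is fixed and $p$ is large. We deduce that no invariant with finitely many values can do for $\Upsilon$ what Hom's $\epsilon$ does for $\tau$.
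\end{abstract}

\section{Introduction}

Many invariants of smooth knot concordance are extracted from the complex $CFK^\infty(K)$ of Ozsv\'ath--Szab\'o \cite{OS04} and Rasmussen \cite{Ras}. Among them are $\tau$, $\epsilon$ and the integers $V_k$; see \cite{Hom17}. Another is the invariant $\Upsilon_K$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, a piecewise linear function on $[0,2]$ with initial slope $-\tau(K)$. It is additive under connected sum, changes sign under mirroring, and satisfies $\Upsilon_K(t)=\Upsilon_K(2-t)$ and $\Upsilon_K(0)=0$. Throughout, we extend it to a $2$-periodic function on $\R$.

Our subject is $\Upsilon$ of the cable $K_{p,q}$, where $p\geq2$ is the winding number and $q$ is an integer prime to $p$. Two earlier results are closest to ours. The first, due to Chen, generalizes inequalities of Hedden \cite{Hed09} and Van Cott \cite{VC} for $\tau$. It applies to all knots, but only to small $t$.

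\begin{thm}[\cite{Che}]\label{chen}
For every knot $K$ and $0\leq t\leq 2/p$,
\[
-\frac{(p-1)(q+1)t}{2}\leq\Upsilon_{K_{p,q}}(t)-\Upsilon_K(pt)\leq-\frac{(p-1)(q-1)t}{2}.
\]
\end{thm}

The range $2/p<t<2-2/p$ is left open in \cite{Che}. The second result, due to Tange, parallels Litherland's formula for signatures \cite{Lit}. It applies to all $t$, but only to special knots.

\begin{thm}[\cite{Tan}]\label{tange}
If $K$ is an $L$-space knot and $q>2p\,g_3(K)$, then $\Upsilon_{K_{p,q}}(t)=\Upsilon_K(pt)+\Upsilon_{T_{p,q}}(t)$ for $0\le t\le 2$.
\end{thm}

Tange also treats the remaining cables that are $L$-space knots, and shows that this equality can fail for them. Our first theorem gives the best possible bounds for arbitrary $K$ on the whole interval.

\begin{thm}\label{bounds}
Write $q=np+r$ with $n\in\Z$ and $0<r<p$. For every knot $K$ and every $t\in[0,2]$,
\[
(n+1)\Upsilon_{T_{p,p+1}}(t)-\Upsilon_{T_{p,p-r}}(t)
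\leq\Upsilon_{K_{p,q}}(t)-\Upsilon_K(pt)\leq
n\Upsilon_{T_{p,p+1}}(t)+\Upsilon_{T_{p,r}}(t).
\]
For all $p$, $q$ and $t$, each of the two bounds is attained by some torus knot $K$.
\end{thm}

On $[0,2/p]$ these are Chen's bounds. The upper bound equals $\Upsilon_{T_{p,q}}(t)$ when $q>0$, and the lower bound does when $q<0$.

Our second theorem determines $\Upsilon_{K_{p,q}}(t)$ exactly. Fix $t\in[0,2]$, put $\gamma=(p-1)(q-1)/2$, and for $m\in\Z$ define
\[
s_j(m)=\Big\lfloor\frac{m-\gamma+jq}{p}\Big\rfloor\quad(0\le j<p),\qquad
\ell_j(m)=\frac{tm}{2}-\sum_{k<j}s_k(m)\quad(0\le j\le p).
\]
Let $C=CFK^\infty(K)$ over $\F=\Z/2\Z$, with filtrations $\Alg$ and $\Alex$. Choose graded $U$-equivariant chain maps $v,h\colon C\to\F[U,U^{-1}]$ that induce isomorphisms on homology and are filtered for $\Alg$ and $\Alex$ respectively (see Section 2). For $x\in C$ set
\[
\|x\|_{j,m}=\max\{\Alg(x)+\ell_j(m),\ \Alex(x)+\ell_{j+1}(m)\},
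\]
with $\|0\|_{j,m}=-\infty$. An \emph{array} is a family $X$ of chains $X_{j,m}\in C$ of Maslov grading $0$, indexed by $0\le j<p$ and $m\in\Z$, such that for each $j$ the chain $X_{j,m}$ is zero for $m\ll0$ and is a fixed cycle generating $H_0(C)$ for $m\gg0$. Its \emph{height} $\hgt(X)$ is the largest of the following numbers:
\begin{itemize}
\item $\|X_{j,m}+X_{j,m-1}\|_{j,m}$ and $\|\partial X_{j,m}\|_{j,m}$, for all $j$ and $m$;
\item $\ell_j(m)$, for those $0<j<p$ and $m$ with $h(X_{j-1,m})\neq v(X_{j,m})$.
\end{itemize}

\begin{thm}\label{exact}
For every knot $K$ and every $t\in[0,2]$,
\[
\Upsilon_{K_{p,q}}(t)=-2\min_X\hgt(X).
\]
The minimum is attained among the finitely many arrays with $X_{j,m}=X_{j,m-1}$ for $|m|>g_3(K_{p,q})$.
\end{thm}

Both theorems come from one Heegaard diagram with $p+1$ base points, which extends the three-pointed diagram of Hedden \cite{Hed05} used by Chen. The diagram also gives a closed description of the full complex $CFK^\infty(K_{p,q})$ by $p$ copies of $CFK^\infty(K)$ (Theorem \ref{cone}). That the latter complex determines the former is already known: Chen, Zemke and Zhou \cite{CZZ} compute it by an algorithm based on the link surgery formula, which applies to all $L$-space patterns. The shape of our description is suggested by the $p$ shifted curves in the cabling theorem of Hanselman and Watson \cite{HW}, which concerns the $U=0$ theory, and by the rational surgery formula \cite{OS11}. Our proof uses none of these three results.

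For $L$-space knots and thin knots, Theorem \ref{exact} reduces to a lattice path problem (Proposition \ref{path}). We solve this problem for $p=2$ in Subsection 4.1. For arbitrary knots we obtain the following.

\begin{cor}\label{V0}
For every knot $K$ there is a constant $M$ such that, for all $p$,
\[
\Upsilon_{K_{p,1}}(t)=-2V_0(K)\qquad\text{whenever}\quad M/p\leq t\leq 2-M/p.
\]
In particular, if $V_0(K)>0$, then the knots $K_{p,1}$ span a subgroup of infinite rank in the concordance group.
\end{cor}

Independence results for cables were derived from Theorem \ref{chen} in \cite{Che,FPR} for companions with $\tau\neq0$. Corollary \ref{V0} applies even to some companions with $\Upsilon_K\equiv0$.

Finally, Hom \cite{Hom14} showed that $\tau(K)$ and the three-valued invariant $\epsilon(K)$ determine $\tau$ of every cable of $K$, and Chen \cite{Che} asked for auxiliary invariants that play this role for $\Upsilon$. Theorem \ref{exact} uses chain-level information about $K$, and the next result shows that a formula as simple as Hom's does not exist.

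\begin{cor}\label{noeps}
There is no knot invariant $e$ with finitely many values such that $\Upsilon_K$ and $e(K)$ determine $\Upsilon_{K_{p,1}}$ for all $p$.
\end{cor}

\textbf{Outline.} Section 2 collects the facts we use about $CFK^\infty$. Theorems \ref{bounds} and \ref{exact} are proved in Section 3. Section 4 contains the computation for $p=2$ and the proofs of the two corollaries.

\section{Preliminaries}

We refer to \cite{OS04,Ras,Hom17} for the standard facts below. Let $\Lambda=\F[U,U^{-1}]$, where $U^k$ has grading $-2k$ and filtration level $-k$. Maps between complexes over $\Lambda$ are $\Lambda$-linear, and chain maps preserve the Maslov grading.

A Heegaard diagram of $S^3$ with base points $w,z$ determines a knot $K$. Each base point gives an absolute Maslov grading, $M_w$ or $M_z$, on the generators $\bx\in\mathbb T_\alpha\cap\mathbb T_\beta$. The Alexander grading is the integer $A=(M_w-M_z)/2$. It satisfies
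\begin{equation}\label{alex}
A(\bx)-A(\by)=n_z(\phi)-n_w(\phi),\qquad \sum_{\bx}(-1)^{M_w(\bx)}T^{A(\bx)}=\Delta_K(T),
\end{equation}
where $\phi\in\pi_2(\bx,\by)$ and $\Delta_K$ is the symmetrized Alexander polynomial. Up to an overall sign, $(-1)^{M_w(\bx)}$ is the local intersection number of the two tori at $\bx$.

The complex $C=CFK^\infty(K)$ has an $\F$-basis of pairs $(\bx,d)$ with $d\equiv M_w(\bx)\pmod 2$. Here $d$ is the Maslov grading, $U(\bx,d)=(\bx,d-2)$, and $\partial$ counts all holomorphic disks of index one. In this notation the base points enter only through the filtrations
\begin{equation}\label{filt}
\Alg(\bx,d)=\tfrac12(d-M_w(\bx)),\qquad \Alex(\bx,d)=\tfrac12(d-M_z(\bx)).
\end{equation}
The level of a chain in any filtration is the largest level of its terms. The bifiltered homotopy type of $C$ is an invariant of the unoriented knot. It has a representative whose basis elements satisfy $|\Alex-\Alg|\le g_3(K)$. Connected sum corresponds to tensor product, and mirroring to duality.

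With either filtration alone, $C$ is filtered homotopy equivalent to $\Lambda$. So the maps $v,h$ of the introduction exist, and they are essentially unique.

\begin{lem}\label{unique}
Let $P$ be filtered homotopy equivalent to $\Lambda$. All filtered chain maps $P\to\Lambda$ that induce isomorphisms on homology are filtered homotopic to each other. In particular they are filtered homotopy equivalences.
\end{lem}
\begin{proof}
Let $\pi\colon P\to\Lambda$ and $\iota\colon\Lambda\to P$ be inverse equivalences, and let $\pi'$ be a map as in the statement. Then $\pi'\iota$ is a graded automorphism of $\Lambda$, hence the identity. Thus $\pi'\simeq\pi'\iota\pi=\pi$.
\end{proof}

A \emph{generating cycle} is a cycle representing the nonzero class of $H_0(C)=\F$. Give a basis element the level $\mathcal F_t=(1-\frac t2)\Alg+\frac t2\Alex$, and let $\rho_K(t)$ be the least $\mathcal F_t$-level of a generating cycle. By \cite{Liv},
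\[
\Upsilon_K(t)=-2\rho_K(t).
\]
Write $C(a,b)$ for the subcomplex $\{\Alg\le a,\ \Alex\le b\}$. For $k\in\Z$, the integer $V_k=V_k(K)$ is the least $a$ such that $C(a,a+k)$ contains a generating cycle. We have
\[
V_k\ge0,\qquad V_k-1\le V_{k+1}\le V_k,\qquad V_{-k}=V_k+k.
\]
The least $k$ with $V_k=0$ is denoted $\nu^+(K)$.

A \emph{staircase} is a complex with a $\Lambda$-basis $\xi_0,\dots,\xi_N$ in grading $0$ and $\zeta_1,\dots,\zeta_N$ in grading $1$, where $\partial\zeta_l=\xi_{l-1}+\xi_l$. For some integers $0=a_0<\dots<a_N$, the element $\xi_l$ lies at $(\Alg,\Alex)=(a_l,a_{N-l})$ and $\zeta_l$ lies at $(a_l,a_{N-l+1})$. We call $K$ a \emph{staircase knot} if $C$ is equivalent to the direct sum of a staircase and an acyclic complex; then $\tau(K)=\nu^+(K)=a_N$. Knots with a positive $L$-space surgery are staircase knots \cite{OS05}. So are Floer homologically thin knots with $\tau\geq0$, for which $a_l=l$ \cite{Pet}.

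For a positive torus knot of genus $G$ with semigroup $S$, the complex is a staircase whose $\xi_l$ lie at the points
\begin{equation}\label{semigroup}
(a,\ a+G-m),\qquad a=\#(S\cap[0,m)),\quad m\in S,\quad m-1\notin S;
\end{equation}
see \cite{OS05,BL}. For $T_{k,k+1}$ this gives $N=k-1$ and $a_l=l(l+1)/2$.

\section{Proof of the main theorems}

In Subsection 3.1 we compare the Alexander gradings of $K$ and $K_{p,q}$ in a common diagram. In Subsection 3.2 we use the comparison to describe $CFK^\infty(K_{p,q})$. Theorem \ref{exact} is proved in Subsection 3.3 and Theorem \ref{bounds} in Subsection 3.4.

We first record some arithmetic. Each $s_j$ is nondecreasing. Since the numbers $m-\gamma+jq$ run through all residues modulo $p$,
\begin{equation}\label{sum}
s_j(m+p)=s_j(m)+1,\qquad \sum_{j=0}^{p-1}s_j(m)=m.
\end{equation}
Thus exactly one $s_j$ increases, by one, when $m$ increases by one. It follows that
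\begin{equation}\label{ell}
|\ell_j(m+1)-\ell_j(m)|\le1,\qquad \ell_j(m+p)-\ell_j(m)=\frac{pt}{2}-j.
\end{equation}

\subsection{A diagram with $p+1$ base points}

Let $\mathcal N$ be a tubular neighborhood of $K$. Identify $\partial\mathcal N$ with $\R^2/\Z^2$, so that $(1,0)$ is the Seifert longitude and $(0,1)$ is the positive meridian. Let $\mu=\{0\}\times\R/\Z$. The cable is the closed curve $\kappa(\theta)=(\theta,q\theta/p)$, $0\le\theta\le p$. It meets $\mu$ at the points $\kappa(j)=(0,jq/p)$, $0\le j<p$.

Choose a small disk $O\subset\partial\mathcal N$ disjoint from $\mu\cup\kappa$. Take a Heegaard splitting $S^3=H_\alpha\cup_\Sigma H_\beta$ of genus $g>2$ in which $H_\beta$ is $\mathcal N$ with $g-1$ one-handles attached inside $O$. Let $\beta_1,\dots,\beta_{g-1}$ be the belt circles of these handles, and let $\beta_g=\mu$.

Remove from $\kappa$ a short open arc strictly between $\kappa(p-1)$ and $\kappa(p)$, leaving an embedded arc $\delta\subset\Sigma$. Place points $z_0,\dots,z_p$ in order along $\delta$, with $z_0$ and $z_p$ its endpoints, so that the subarc $\delta_j$ from $z_j$ to $z_{j+1}$ meets $\mu$ exactly once, at the interior point $\kappa(j)$. Finally, choose attaching curves $\alpha_1,\dots,\alpha_g$ for $H_\alpha$ that are transverse to the $\beta$-curves and \emph{disjoint from $\delta$}. This is possible because an isotopy of $\Sigma$ shrinks $\delta$ into any small disk.

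\begin{lem}\label{diagram}
The base points $(z_0,z_p)$ represent $K_{p,q}$. For each $0\le j<p$, the base points $(z_j,z_{j+1})$ represent $K$.
\end{lem}
\begin{proof}
If two base points are joined by an arc missing the $\alpha$-curves and by an arc missing the $\beta$-curves, and these arcs form a simple closed curve, then that curve is the knot they represent. For $(z_0,z_p)$ use $\delta$ and the removed arc.

Now cut $\partial\mathcal N$ along $\mu$. The arc $\delta_j$ becomes two disjoint arcs in an annulus, each with only one end on the boundary. They do not separate, so $\delta_j$ can be closed up to a simple closed curve by an arc in $\partial\mathcal N\setminus(\mu\cup O)$. This curve meets $\mu$ once. It is therefore a longitude of $\mathcal N$, isotopic to $K$.
\end{proof}

Choose almost complex data suitable for all the base points at once, and let $D$ be the resulting complex, with basis $(\bx,d)$. By \eqref{filt}, each $z_j$ gives a filtration $F_j$ on $D$. Lemma \ref{diagram} says that
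\begin{equation}\label{pairs}
(D,F_0,F_p)\simeq CFK^\infty(K_{p,q}),\qquad (D,F_j,F_{j+1})\simeq CFK^\infty(K).
\end{equation}
Multiply filtered complexes of this kind also underlie the $\Upsilon$ invariant of theta-graphs \cite{Ali,BD}. The special feature of ours is that $F_0$ and $F_p$ determine all the other filtrations. Let $A'=F_p-F_0$ and $A_j=F_{j+1}-F_j$ be the Alexander gradings in \eqref{pairs}.

\begin{prop}\label{compare}
For every generator $\bx$ and every $0\le j<p$, we have $A_j(\bx)=s_j(A'(\bx))$.
\end{prop}

The case $j=0$, $q\equiv1\pmod p$ corresponds to \cite[Proposition 3.2]{Che}.

\begin{proof}
We use the usual conventions. The surface $\Sigma$ is oriented as $\partial H_\alpha$, which agrees with the standard orientation of $\R^2/\Z^2$ outside $O$. The $\beta$-part of the boundary of the domain of $\phi\in\pi_2(\bx,\by)$ runs from $\by$ to $\bx$.

Let $x_\mu$ be the coordinate of $\bx$ on $\mu$, and let $\partial_\mu\phi$ be the part of that boundary lying on $\mu$. Two domains from $\bx$ to $\by$ differ by a multiple of $\Sigma$, since the three-manifold is $S^3$. Hence the $1$-chain $\partial_\mu\phi$ depends only on $\bx$ and $\by$, and it is additive under concatenation. We can therefore lift each $x_\mu\in\R/\Z$ to a number $\eta(\bx)\in\R$ so that $\partial_\mu\phi$ is always the projection of the path from $\eta(\by)$ to $\eta(\bx)$.

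The arc $\delta_j$ crosses $\mu$ once, from left to right, and crosses no other curve of the diagram. So $n_{z_j}(\phi)-n_{z_{j+1}}(\phi)$ is the multiplicity of $\partial_\mu\phi$ at $\kappa(j)$, namely
\[
\lfloor jq/p-\eta(\by)\rfloor-\lfloor jq/p-\eta(\bx)\rfloor.
\]
By \eqref{alex}, there are integers $c_j$, independent of $\bx$, with
\begin{equation}\label{relative}
A_j(\bx)=\lfloor jq/p-\eta(\bx)\rfloor+c_j.
\end{equation}

We claim that the $c_j$ are all equal. Put $\varepsilon(\bx)=(-1)^{M_{z_j}(\bx)}$, which is independent of $j$. From $\Delta_K(1)=1$ and $\Delta_K'(1)=0$ we get $\sum\varepsilon(\bx)=1$ and $\sum\varepsilon(\bx)A_j(\bx)=0$. Therefore, for $0\le j\le p-2$,
\[
c_j-c_{j+1}=\sum_\bx\varepsilon(\bx)\Big(\lfloor (j+1)q/p-\eta(\bx)\rfloor-\lfloor jq/p-\eta(\bx)\rfloor\Big).
\]
Let $\omega$ be the projection to $\mu$ of the path from $jq/p$ to $(j+1)q/p$. The expression in large parentheses is the multiplicity of $\omega$ at $x_\mu$. Up to sign, the sum is thus the expansion of the determinant of the matrix of intersection numbers of $\alpha_1,\dots,\alpha_g$ with $\beta_1,\dots,\beta_{g-1},\omega$.

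The arc $\kappa|_{[j,j+1]}$ lies in $\delta$ and misses the $\alpha$-curves. So, again up to sign, we may replace $\omega$ by the cycle $\lambda=\kappa|_{[j,j+1]}-\omega$. This cycle has class $(1,0)$ in $\partial\mathcal N$, so it is null-homologous in the exterior of $K$. That exterior is $H_\alpha$ with two-handles attached along $\beta_1,\dots,\beta_{g-1}$. Hence $[\lambda]$ lies in the span of $[\beta_1],\dots,[\beta_{g-1}]$ in $H_1(H_\alpha)$. Intersection numbers with the $\alpha$-curves are coordinates on $H_1(H_\alpha)$, so the determinant vanishes. This proves the claim.

Now set $m=\gamma+\lfloor p(c_0-\eta(\bx))\rfloor$. Then \eqref{relative} reads $A_j(\bx)=s_j(m)$ for all $j$. Summing over $j$ and using \eqref{sum} gives $A'(\bx)=m$.
\end{proof}

\begin{rmk}
Reversing one orientation convention would replace $q$ by $-q$ in the conclusion, so one example checks the sign. The generators of $T_{2,3}$, viewed as a cable of the unknot, lie at $(F_0,F_2)=(0,1),(1,1),(1,0)$. The proposition places them at $(F_0,F_1)=(0,0),(1,0),(1,0)$, which is a complex for the unknot. The opposite sign would give $(0,1),(1,2),(1,1)$, which is not.
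\end{rmk}

\subsection{The knot Floer complex of the cable}

Let $C$ be any representative of $CFK^\infty(K)$. Define
\[
\X=C^{\oplus p}\oplus\bigoplus_{j=1}^{p-1}\Lambda e_j,
\]
where each $e_j$ is a cycle of grading $-1$ and
\[
\partial(x_0,\dots,x_{p-1})=(\partial x_0,\dots,\partial x_{p-1})+\sum_{j=1}^{p-1}\big(h(x_{j-1})+v(x_j)\big)e_j.
\]
Given $(a,b)\in\Z^2$, put
\[
b_j=a+\sum_{k<j}s_k(b-a)=b-\sum_{k\ge j}s_k(b-a)\qquad(0\le j\le p),
\]
and define the subcomplex
\[
\X(a,b)=\bigoplus_{j=0}^{p-1}C(b_j,b_{j+1})\oplus\bigoplus_{j=1}^{p-1}U^{-b_j}\F[U]\,e_j.
\]
The two expressions for $b_j$ show that it is nondecreasing in $b$ and in $a$. So the subcomplexes $\X(a,b)$ increase with $a$ and $b$, and they exhaust $\X$. Write $D(a,b)=D\{F_0\le a,\ F_p\le b\}$ for the corresponding subcomplexes of $D=CFK^\infty(K_{p,q})$.

\begin{thm}\label{cone}
There is a quasi-isomorphism $\Psi\colon D\to\X$ that restricts to a quasi-isomorphism $D(a,b)\to\X(a,b)$ for every $(a,b)\in\Z^2$.
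\end{thm}
\begin{proof}
Let $\Y$ be the mapping cone of the map $D^{\oplus p}\to D^{\oplus(p-1)}$ that sends $(y_0,\dots,y_{p-1})$ to $(y_{j-1}+y_j)_{0<j<p}$. Let $\Y(a,b)$ be the cone of the second map in
\begin{equation}\label{ses}
0\to D(a,b)\xrightarrow{\ \mathrm{diag}\ }\bigoplus_{j=0}^{p-1}D\{F_j\le b_j,F_{j+1}\le b_{j+1}\}\to\bigoplus_{j=1}^{p-1}D\{F_j\le b_j\}\to0,
\end{equation}
that is, of the map between the two direct sums.

We check that \eqref{ses} is exact, one basis element $y$ of $D$ at a time. By Proposition \ref{compare}, the successive differences of the sequence $F_j(y)-b_j$ are $s_j(A'(y))-s_j(b-a)$. These are all nonnegative or all nonpositive. Hence $I=\{j:F_j(y)\le b_j\}$ is an initial or final segment of $\{0,\dots,p\}$. If $I$ is empty, $y$ contributes nothing. If $I$ is everything, $y$ contributes the exact sequence $0\to\F\to\F^p\to\F^{p-1}\to0$. Otherwise $y\notin D(a,b)$, and $y$ contributes a unitriangular map $\F^{|I|-1}\to\F^{|I|-1}$. So \eqref{ses} is exact, and the diagonal map $D\to\Y$ restricts to quasi-isomorphisms $D(a,b)\to\Y(a,b)$.

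By \eqref{pairs} there are bifiltered homotopy equivalences $f_j\colon(D,F_j,F_{j+1})\to C$. For $0<j<p$, both $hf_{j-1}$ and $vf_j$ are filtered quasi-isomorphisms $(D,F_j)\to\Lambda$. Lemma \ref{unique} gives an $F_j$-filtered homotopy $G_j$ with $hf_{j-1}+vf_j=G_j\partial$. Define $\Y\to\X$ by
\[
\big((y_j)_{0\le j<p},(y'_j)_{0<j<p}\big)\longmapsto (f_jy_j)_{0\le j<p}+\sum_{j=1}^{p-1}\big(vf_jy'_j+G_jy_{j-1}\big)e_j.
\]
This is a chain map, because $vf_j\partial=0$ and
\[
vf_j(y_{j-1}+y_j)+G_j\partial y_{j-1}=hf_{j-1}y_{j-1}+vf_jy_j.
\]
It sends $\Y(a,b)$ to $\X(a,b)$. On the two ends of these cones it is given by the maps $f_j$ and $vf_j$, which are homotopy equivalences at the relevant filtration levels. So $\Y(a,b)\to\X(a,b)$ is a quasi-isomorphism.

Let $\Psi$ be the composite $D\to\Y\to\X$. Taking the union over $(a,b)$ shows that $\Psi$ itself is a quasi-isomorphism.
\end{proof}

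\subsection{The exact formula}

A half-plane is a union of quadrants, and this lets us pass from Theorem \ref{cone} to $\Upsilon$.

\begin{proof}[Proof of Theorem \ref{exact}]
Fix $R\in\R$ and an integer $N\geq g_3(K_{p,q})$. It suffices to show that $\rho_{K_{p,q}}(t)\le R$ if and only if some array with $X_{j,m}=X_{j,m-1}$ for $|m|>N$ has height at most $R$. After composing $\Psi$ with a bifiltered homotopy equivalence, we may assume in this proof that the basis elements of $D$ have Alexander gradings in $[-N,N]$.

Let $Q_m=(\lfloor R-tm/2\rfloor,\lfloor R-tm/2\rfloor+m)$. The difference $Q_{m+1}-Q_m$ is $(0,1)$ or $(-1,0)$. So $Q_m$ and $Q_{m+1}$ are comparable in the product order; let $Q'_m$ be the smaller. For $P=D$ or $P=\X$, we have $P(Q'_m)=P(Q_m)\cap P(Q_{m+1})$. Let $\Tel(P)$ be the cone of
\begin{equation}\label{tel}
\bigoplus_{m=-N}^{N-1}P(Q'_m)\longrightarrow\bigoplus_{m=-N}^{N}P(Q_m),
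\end{equation}
where $P(Q'_m)$ is included in both $P(Q_m)$ and $P(Q_{m+1})$. Adding up the components in the right-hand sum gives a chain map $\Tel(P)\to P$. By Theorem \ref{cone}, $\Psi$ induces a quasi-isomorphism $\Tel(D)\to\Tel(\X)$ compatible with these maps.

A basis element of $D$ at $(a,b)$ lies in $D(Q_m)$ exactly when $a\le R-tm/2$ and $b\le R+(1-t/2)m$. Such $m$ form an interval. If the interval is nonempty, a convex combination of the two inequalities shows that the element has $\mathcal F_t\le R$. Conversely, if it has $\mathcal F_t\le R$, the interval contains $b-a\in[-N,N]$. So for $P=D$ the map \eqref{tel} is injective with cokernel $D\{\mathcal F_t\le R\}$. We conclude that
\[
\rho_{K_{p,q}}(t)\le R\quad\Longleftrightarrow\quad H_0(\Tel(\X))\to H_0(\X)\text{ is nonzero}.
\]

A cycle of grading $0$ in $\Tel(\X)$ consists of chains $x_m\in\X(Q_m)$ of grading $0$ and cycles $y_m\in\X(Q'_m)$ of grading $-1$ with $\partial x_m=y_{m-1}+y_m$. Here chains with indices out of range are zero. Put $X_m=\sum_{k\le m}x_k$. Then $y_m=\partial X_m$, and the conditions become
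\begin{equation}\label{conditions}
X_m+X_{m-1}\in\X(Q_m),\qquad \partial X_m\in\X(Q_m)\qquad\text{for all }m.
\end{equation}
The remaining condition $\partial X_{m-1}\in\X(Q_m)$ follows from these. The image of the cycle in $\X$ is $X_N$.

The summands $\Lambda e_j$ lie in odd gradings, so $X_m=(X_{0,m},\dots,X_{p-1,m})$ with all $X_{j,m}\in C$ of grading $0$. Such a tuple is a cycle exactly when its entries are cycles in the same homology class. Since $v$ and $h$ vanish in grading $1$, it is a boundary exactly when that class is zero. Hence $X_N$ is a homologically nontrivial cycle if and only if $(X_{j,m})$ is an array.

Finally, the integers $b_j$ associated with $Q_m$ are $\lfloor R-\ell_j(m)\rfloor$. So a chain $x$ in the $j$-th copy of $C$ lies in $\X(Q_m)$ if and only if $\|x\|_{j,m}\le R$, and $e_j$ lies there if and only if $\ell_j(m)\le R$. Thus \eqref{conditions} says precisely that $\hgt(X)\le R$.
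\end{proof}

Some arrays can be drawn as paths. Consider the grid graph on $\{0,\dots,p\}\times\Z$. Give the vertex $(j,m)$ the weight $\ell_j(m)$, and give the horizontal edge from $(j,m)$ to $(j+1,m)$ the weight
\begin{equation}\label{weight}
\begin{aligned}
w_j(m)&=V_{s_j(m)}+\ell_j(m)=V_{-s_j(m)}+\ell_{j+1}(m)\\
&=V_{|s_j(m)|}+\max\{\ell_j(m),\ell_{j+1}(m)\}.
\end{aligned}
\end{equation}
A horizontal edge weighs at least as much as its endpoints. A \emph{crossing} is an embedded path from column $0$ to column $p$ that meets these two columns only at its ends. Its \emph{cost} is the largest weight of its vertices and horizontal edges.

\begin{prop}\label{path}
For every knot $K$, every crossing has cost at least $\rho_{K_{p,q}}(t)$. If $K$ is a staircase knot, then $\rho_{K_{p,q}}(t)$ is the least cost of a crossing.
\end{prop}
\begin{proof}
Take a crossing. For each of its horizontal edges, joining $(j,m)$ and $(j+1,m)$, choose a generating cycle $x_{j,m}\in C(V_k,V_k+k)$ with $k=s_j(m)$. Then $\|x_{j,m}\|_{j,m}\le w_j(m)$. Set all other $x_{j,m}$ to zero and let $X_{j,m}=\sum_{m'\le m}x_{j,m'}$. This is an array of cycles, because the crossing has an odd number of edges between any two adjacent columns. If $h(X_{j-1,m})\ne v(X_{j,m})$, then an odd number of its horizontal edges meet $\{j\}\times(-\infty,m]$. The crossing must then contain the edge from $(j,m)$ to $(j,m+1)$, and so it contains the vertex $(j,m)$. Hence $\hgt(X)$ is at most the cost, and Theorem \ref{exact} gives the first assertion.

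For a staircase knot, take $v=h$ to send each $\xi_l$ to $1$ and to vanish on the $\zeta_l$ and on the acyclic summand. Let $X$ be an array of height $R$. Label the unit square with lower left corner $(j,m)$ by $v(X_{j,m})\in\F$. Let $\Gamma$ be the finite graph formed by the edges that separate squares with different labels.

Vertices of $\Gamma$ outside columns $0$ and $p$ have even degree, while the degrees in column $0$ have odd sum. So some component of $\Gamma$ meets both of these columns, and $\Gamma$ contains a crossing. If $\Gamma$ contains the edge from $(j,m)$ to $(j+1,m)$, then some $\xi_l$ occurs in $X_{j,m}+X_{j,m-1}$, whence $w_j(m)\le\|\xi_l\|_{j,m}\le R$. A vertex $(j,m)$ of $\Gamma$ that lies on no horizontal edge of $\Gamma$ lies on two vertical ones. Then $v(X_{j-1,m})\neq v(X_{j,m})$, whence $\ell_j(m)\le R$. So the crossing costs at most $R$.
\end{proof}

\subsection{The optimal bounds}

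Write $pt=2i+u$, where $0\le i<p$ is an integer and $u\in[0,2]$. Then $\Upsilon_K(pt)=-2\rho_K(u)$. Define
\[
E(m)=E_q(m)=\Big(1-\frac u2\Big)\ell_i(m)+\frac u2\,\ell_{i+1}(m).
\]
By \eqref{ell}, $E$ has period $p$.

\begin{lem}\label{sandwich}
For every knot $K$, we have $\min E\le\rho_{K_{p,q}}(t)-\rho_K(u)\le\max E$.
\end{lem}
\begin{proof}
Let $y$ be a basis element of the complex $D$ of Subsection 3.1, and let $m=A'(y)$. By Proposition \ref{compare}, $F_0(y)+tm/2=F_j(y)+\ell_j(m)$ for every $j$. A convex combination of the cases $j=i$ and $j=i+1$ gives
\[
\Big(1-\frac t2\Big)F_0(y)+\frac t2F_p(y)=\Big(1-\frac u2\Big)F_i(y)+\frac u2F_{i+1}(y)+E(m).
\]
Take the maximum over the terms of a generating cycle and then the minimum over all such cycles, and apply \eqref{pairs}.
\end{proof}

\begin{lem}\label{equality}
Suppose that $C(a,b)$ contains a generating cycle and that $(1-\frac u2)a+\frac u2b=\rho_K(u)$. Then $\rho_{K_{p,q}}(t)=\rho_K(u)+\min E$ in each of the following cases:
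\begin{enumerate}
\item[(1)] $q>2p\,\nu^+(K)$;
\item[(2)] $0<u<2$ and $a,b\geq p$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $a,b\geq0$. In case (1) we may assume $|b-a|\le\nu^+$, since otherwise we can replace $(a,b)$ by the smaller point $(0,\nu^+)$ or $(\nu^+,0)$.

By periodicity and \eqref{sum}, there is an $m_*$ that minimizes $E$ and has $s_i(m_*)=b-a$. Put
\[
R=a+\ell_i(m_*)=b+\ell_{i+1}(m_*)=\rho_K(u)+\min E.
\]
Since $V_{b-a}\le a$, we have $w_i(m_*)\le R$. By Lemma \ref{sandwich} and Proposition \ref{path}, it suffices to extend this edge to a crossing of cost at most $R$.

(1) Take the horizontal crossing at level $m_*$, and evaluate all functions there. We have $s_{j+1}-s_j\geq\lfloor q/p\rfloor\geq2\nu^+$. Thus $s_j\ge\nu^+$ for $j>i$ and $s_j\le-\nu^+$ for $j<i$. By \eqref{weight}, $w_j=\ell_j\le\ell_{i+1}\le R$ for $j>i$, and $w_j=\ell_{j+1}\le\ell_i\le R$ for $j<i$.

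(2) For large $L$, take the crossing with successive corners
\[
(0,-L),\ (i,-L),\ (i,m_*),\ (i+1,m_*),\ (i+1,L),\ (p,L),
\]
omitting the first two if $i=0$ and the last two if $i=p-1$. Since $i<pt/2<i+1$, \eqref{ell} gives $\ell_i(m)\le\ell_i(m_*)+p\le R$ for $m\le m_*$, and $\ell_{i+1}(m)\le\ell_{i+1}(m_*)+p\le R$ for $m\geq m_*$. It also shows that, as $L\to\infty$, we have $\ell_j(-L)\to-\infty$ for $j\le i$ and $\ell_j(L)\to-\infty$ for $j>i$. By \eqref{weight} and $V_{|k|}\le V_0$, the edges used at levels $\pm L$ weigh at most $R$ once $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Put $\Upsilon^+_q=-2\min E_q$ and $\Upsilon^-_q=-2\max E_q$. Lemma \ref{sandwich} says that
\[
\Upsilon_q^-\le\Upsilon_{K_{p,q}}(t)-\Upsilon_K(pt)\le\Upsilon_q^+.
\]
We first identify these two numbers. Lemma \ref{equality}(1), applied to the unknot, gives $\Upsilon^+_q=\Upsilon_{T_{p,q}}(t)$ for $q>0$. Indicating the dependence of $s_j$ on $q$ by a superscript, we have
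\[
s_j^{q+p}\Big(m+\tbinom p2\Big)=s_j^q(m)+j,\qquad s_j^{-q}(-m)=-s_j^q(m).
\]
The first identity shows that $\Upsilon^+_{q+p}-\Upsilon^+_q$ is independent of $q$. Taking $q=1$, we see that it equals $\Upsilon_{T_{p,p+1}}(t)$. Hence, for all $n\in\Z$,
\begin{equation}\label{FK}
\Upsilon^+_{np+r}=n\Upsilon_{T_{p,p+1}}(t)+\Upsilon_{T_{p,r}}(t).
\end{equation}
For $n\ge0$ this recovers the recursion of Feller and Krcatovich \cite{FK}. The second identity gives $\Upsilon_q^-=-\Upsilon_{-q}^+$. Since $-q=-(n+1)p+(p-r)$, the inequalities of the theorem follow.

We turn to sharpness. The mirror of $K_{p,q}$ is the $(p,-q)$-cable of the mirror of $K$. So if $K$ attains one bound for $(p,-q,t)$, its mirror attains the other bound for $(p,q,t)$. For each $p$ and $t$ it is therefore enough to show that one of the two bounds is attained for all $q$. This is trivial for $t\in\{0,2\}$. Otherwise we take $K=T_{k,k+1}$ with $k$ large.

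Suppose first that $0<u<2$. In the staircase of $K$ we have $\mathcal F_u(\xi_{l+1})-\mathcal F_u(\xi_l)=l+1-uk/2$. So $\rho_K(u)$ is realized by $\xi_l$ with $l=\lfloor uk/2\rfloor$. Both coordinates of this element tend to infinity with $k$. By Lemma \ref{equality}(2), $K$ attains the upper bound $\Upsilon_q^+$ for large $k$.

It remains to treat $t=2i/p$ with $0<i<p$. Here $u=0$, $\rho_K(u)=0$ and $E=\ell_i$. Suppose $K$ does not attain the lower bound $\Upsilon^-_q$. By Proposition \ref{path}, some crossing costs less than $\max\ell_i$. At some stage it passes from $(i-1,m)$ to $(i,m)$, runs along column $i$ to $(i,m')$, and passes to $(i+1,m')$. It cannot cover a full period of $\ell_i$, so $|m-m'|<p$. Since $\max\ell_i-\min\ell_i\le p$, the weights \eqref{weight} of the two horizontal edges give
\[
V_{-s_{i-1}(m)}<p,\qquad V_{s_i(m')}<p.
\]
The two subscripts have sum at most $|q|+2$, so one of them is at most $|q|+2$. Hence $V_0(K)<p+|q|+2$. But $V_0(T_{k,k+1})=\min_l\max\{a_l,a_{k-1-l}\}$ tends to infinity with $k$. So $K$ attains the lower bound for large $k$.
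\end{proof}

\begin{rmk}
If $K$ is a connected sum of staircase knots, then $\rho_K(u)$ is realized by a tensor product of elements $\xi_l$. Lemma \ref{equality}(1) then gives $\Upsilon_{K_{p,q}}(t)=\Upsilon_K(pt)+\Upsilon_{T_{p,q}}(t)$ for all $t$ and all $q>2p\,\nu^+(K)$. This contains Theorem \ref{tange}.
\end{rmk}

\section{Applications}

\subsection{Computation for $(2,2n+1)$-cables}

Together with mirroring, the next proposition covers all two-strand cables of $L$-space knots and of thin knots, in particular of alternating knots.

\begin{prop}
Let $K$ be a staircase knot, $\tau=\tau(K)$, $n\in\Z$ and $0\le t\le1$. Then
\[
\Upsilon_{K_{2,2n+1}}(t)=
\begin{cases}
-nt+\Upsilon_K(2t),& n\geq2\tau,\\[2pt]
-nt-\min\Big\{2\tau(1-t)+t,\ \displaystyle\min_{k>-\tau}2(V_k+kt)\Big\},& n<2\tau.
\end{cases}
\]
\end{prop}
\begin{proof}
The first case follows from the last remark, so assume $n<2\tau$. Write $m=n+2k+l$ with $l\in\{0,1\}$, so that $s_0(m)=k$ and $s_1(m)=n+k+l$. Subtract $nt/2$ from all weights. The left edge, middle vertex and right edge at level $m$ then weigh
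\[
V_k+kt+\frac{lt}2,\qquad \frac{lt}2-(1-t)k,\qquad V_{n+k+l}+\frac{lt}2-(1-t)k.
\]
A crossing that starts at level $n+2k$, climbs column $1$ and leaves it at a very high level costs $\max\{V_k+kt,\ t/2-(1-t)k\}$. For $k>-\tau$ this is $V_k+kt$, because $V_k+k=V_{-k}\ge1$. For $k=-\tau$ it is $\tau(1-t)+t/2$.

No crossing is cheaper than all of these. Indeed, one that starts at level $n+2k+l$ with $k>-\tau$ costs at least $V_k+kt$. Suppose $k\le-\tau$. If the crossing visits a vertex $(1,n+2k'+1)$ with $k'\le k$, it costs at least $\tau(1-t)+t/2$. Otherwise it is horizontal with $l=0$. It then costs at least $1+\tau(1-t)$, because $n+k<\tau$. Now apply Proposition \ref{path}.
\end{proof}

For example, taking $K=T_{2,3}$ and mirroring gives
\[
\Upsilon_{(T_{2,-3})_{2,2n+1}}(t)=\min\{-(n-1)t,\ 2-(n+2)t\}\qquad(0\le t\le1)
\]
for all $n\geq-2$. This agrees with Chen's computation for $n\geq8$ \cite{Che}.

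\subsection{Recovering $V_0$ from cables}

\begin{proof}[Proof of Corollary \ref{V0}]
For $q=1$ we have $s_j(m)=\lfloor(m+j)/p\rfloor$, and therefore
\begin{equation}\label{q1}
\ell_j(m)=
\begin{cases}
tm/2&\text{if }0\le m\le p-j,\text{ or if }j=0,\\
-(1-t/2)m&\text{if }-j\le m\le0,\text{ or if }j=p.
\end{cases}
\end{equation}
The horizontal crossing at level $0$ costs $V_0$. So $R=\rho_{K_{p,1}}(t)$ satisfies $R\le V_0$. Let $X$ be an array of height $R$.

Choose an integer $B>V_0$, depending only on $C$, such that $\Alg(x)+B>V_0$ and $\Alex(x)+B>V_0$ for all nonzero $x\in C$ of grading $0$ or $-1$. The definition of height gives two facts:
\begin{itemize}
\item[(a)] if $\ell_j(m)\geq B$ or $\ell_{j+1}(m)\geq B$, then $X_{j,m}$ is a cycle and equals $X_{j,m-1}$;
\item[(b)] if $0<j<p$ and $\ell_j(m)\geq B$, then $X_{j-1,m}$ and $X_{j,m}$ are homologous cycles.
\end{itemize}

Put $M=4B+2$. By symmetry we may assume $M/p\le t\le1$, so that $p\geq M$. Let $J=2B$ and $m_+=p-J-1\geq p/2$.

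By \eqref{q1}, $\ell_0(m)\geq B$ for $m\geq m_+$, so $X_{0,m_+}$ is a generating cycle by (a). Also $\ell_j(m_+)\geq B$ for $j\le J$, so $X_{J,m_+}$ is a generating cycle by (b). In the same way, $\ell_p(m)\geq B$ for $m\le-J$ gives $X_{p-1,-J}=0$. Then $\ell_j(-J)\geq B$ for $j\geq J$ shows that $X_{J,-J}$ is a boundary. Hence
\[
X_{J,m_+}+X_{J,-J}=\sum_{-J<m\le m_+}(X_{J,m}+X_{J,m-1})
\]
is a generating cycle. For $m$ in this range, \eqref{q1} gives $\ell_J(m),\ell_{J+1}(m)\geq0$. So every summand has $\Alg\le R$ and $\Alex\le R$, and therefore $V_0\le R$. This proves the formula.

If $V_0>0$ and $p>M$, then $\Upsilon_{K_{p,1}}$ vanishes at $0$ and is a nonzero constant on $[M/p,1]$. Its first singularity therefore lies in $(0,M/p]$. Choose infinitely many $p$ for which these first singularities are distinct. The corresponding functions are linearly independent, and hence so are the concordance classes.
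\end{proof}

\subsection{No finite analogue of $\epsilon$}

For $n\geq1$ and $d=2n+1$, let $K_n=T_{2,d}\,\#\,T_{d,d+1}\,\#\,(-T_{d,d+2})$. By \eqref{FK}, $\Upsilon_{K_n}\equiv0$. These knots were studied by Allen \cite{All} using secondary $\Upsilon$ invariants. We need a quantitative statement, proved in the same spirit.

\begin{lem}\label{large}
$V_0(K_n)\geq(n-1)/2$.
\end{lem}
\begin{proof}
Let $N=V_0(K_n)$ and suppose $2N+2\le n$. Let $C'$ be the tensor product of the staircase of $T_{2,d}$, with basis $\xi'_k,\zeta'_k$, and the staircase of $T_{d,d+1}$, with basis $\xi_l,\zeta_l$. By duality, a generating cycle realizing $V_0(K_n)$ is a quasi-isomorphism $f$ from the staircase of $T_{d,d+2}$ to $C'$ that raises each filtration by at most $N$. For a basis element write $\sigma=\Alg+\Alex$ and $A=\Alex-\Alg$, and put $c=n(n+2)$.

In $C'$, the differential is injective on the span of the $\zeta'_k\otimes\zeta_l$. So a generating cycle is a sum of an odd number of elements $\xi'_k\otimes\xi_l$. We have
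\[
\sigma(\xi'_k)=n,\quad |A(\xi'_k)|\le n,\quad \sigma(\xi_l)=n(n+1)+(n-l)^2,\quad A(\xi_l)=(n-l)d.
\]
Thus $\xi'_k\otimes\xi_l$ has $\sigma\geq c$, and it has $A>n$ exactly when $l<n$. Let $\chi$ be the functional on chains of grading $0$ that counts, modulo $2$, the terms $\xi'_k\otimes\xi_l$ with $l<n$. The only basis elements of grading $1$ on which $\chi\partial$ is nonzero are the $\xi'_k\otimes\zeta_n$. They have $\sigma=c+n+1$.

The knot $T_{d,d+2}$ has genus $2n(n+1)$. The elements of its semigroup below $(n+1)d$ are the numbers $kd+2l$ with $0\le l\le k\le n$, and no two of them are consecutive integers. By \eqref{semigroup} they give successive staircase generators of grading $0$, with
\[
\Alg=\tfrac12k(k+1)+l,\qquad \sigma=c+(n-k)^2.
\]
Let $x'$ be the one with $(k,l)=(n-1,0)$, and let $x$ be the one with $(k,l)=(n,n)$. Then $(\sigma,A)$ equals $(c+1,3n+1)$ for $x'$ and $(c,-n)$ for $x$. Between them $\Alg$ increases in steps of one, so $x+x'=\partial y$ where all terms of $y$ have $\sigma\le c+2$.

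All terms of $f(y)$ have $\sigma\le c+2+2N\le c+n$. Hence $\chi(f(x))=\chi(f(x'))$. However, each term of the generating cycle $f(x)$ has $A=2\Alex-\sigma\le-n+2N\le n$, so $\chi(f(x))=0$. Each term of the generating cycle $f(x')$ has $A=\sigma-2\Alg\geq3n-2N>n$, so $\chi(f(x'))=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noeps}]
Let $e$ take finitely many values. By Lemma \ref{large}, two of the knots $K_n$ have the same value of $e$ and different values of $V_0$. Both have vanishing $\Upsilon$. By Corollary \ref{V0}, their $(p,1)$-cables have different values of $\Upsilon(1)$ for all large $p$.
\end{proof}

\end{document}
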